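# Global dynamics of GUP-distorted quintessence: attractors and a sharp Big Rip threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the future of every expanding solution of flat quintessence cosmology whose minisuperspace momenta are deformed by a generalized uncertainty principle (GUP). The deformation is treated exactly, the potential belongs to a broad class of nonincreasing functions, and dust may be present. We prove that the effective equation of state always converges. Its possible limits are explicit functions of the asymptotic slope $n$ of the potential and the growth index $m$ of the deformation. All solutions end in a Big Rip when $n<n_c=2(m+\sqrt{5m^2+2m})/(1+2m)$, and this threshold is sharp. For $V=V_0\sinh^{-n}(\mu\phi)$ with the quartic GUP correction, an earlier analysis found only saddle points. We show that there is a global attractor for every $n>0$. It is a Big Rip for $n<2(1+\sqrt7)/3$, de Sitter at equality, and a power law beyond.

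## I. Introduction

Several approaches to quantum gravity suggest a minimal length, which can be modelled by deforming the Heisenberg algebra [1]. In cosmology the deformation is often applied to the few variables that survive symmetry reduction. The aim is usually to describe the early universe. However, minisuperspace momenta can grow with the volume, so the correction need not fade as the universe expands.

There are earlier signs of this. Vakili found that deformed brackets speed up de Sitter expansion [2], and Sepangi, Shakerin and Vakili saw late-time effects numerically in a dilaton model [3]. Other work deforms the scalar field Lagrangian, which gives a fourth-order Klein–Gordon equation [4,5]. Recently, Rastgoo and Yupanqui solved a deformed model with a massless field and removed its dependence on the fiducial cell [6].

We study the momentum deformation of López-Aguayo, López-Domínguez and Sabido [7], who solved a phantom model perturbatively. Bhandari, Pathak, Sharma and Wang applied it to phantom fields with a potential [8] and to quintessence [9]. Reference [9] is the closest work to ours. It keeps the leading correction, takes $V=V_0\sinh^{-n}(\mu\phi)$, and concludes from a linear analysis that the GUP removes the stable fixed points. It leaves open where the solutions go. Global descriptions of quintessence are available in general relativity [10,11], but we know of none for this model.

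Here we give such a description, for all expanding initial data and for whole classes of deformations and potentials, with or without dust. We find that the general relativistic attractor becomes a saddle and that new attractors appear at infinite momentum. For shallow potentials they describe a Big Rip [12], although the field is canonical.

Section II derives the exact equations. Section III finds the fixed points, proves the global classification, and applies it to the potential of Ref. [9]. Section IV concludes.

## II. GUP-modified background cosmology

### A. Classical formulation

We use a flat FLRW metric, cosmic time $t$ and units $8\pi G_N=1$. The comoving cell has unit volume and contains a dust mass $M\ge0$. With $\mu=\sqrt{3/8}$, set

$$
r=\frac{a^{3/2}}{\mu},\qquad \theta=\mu\phi,\qquad x=r\sinh\theta,\qquad y=r\cosh\theta .
$$

Since $-3a\dot a^2+\frac12a^3\dot\phi^2=\frac12(\dot x^2-\dot y^2)$, the Hamiltonian constraint is

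$$
\tfrac12(p_x^2-p_y^2)+U+M=0,\qquad U=a^3V(\phi). \tag{2.1}
$$

We measure the slope of the potential by $\nu=-V_{,\phi}/(\mu V)$ and make the following assumption.

**(V)** The potential is positive, nonincreasing and $C^2$ on $(\phi_-,\infty)$, and $\nu\to n\in[0,\infty)$ as $\phi\to\infty$. Either $\phi_-=-\infty$, or $\phi_-$ is a wall at which $V\to\infty$ and $\nu\to\infty$.

This covers $V_0\sinh^{-n}(\mu\phi)$, inverse powers and constants (both with $n=0$), and positive sums of decreasing exponentials.

### B. GUP-distorted formulation

Let $\varrho=p_x^2+p_y^2$. Replacing $p_i$ by $p_i\sqrt{G(\varrho)}$ in Eq. (2.1), with $(x,y,p_x,p_y)$ canonical, gives

$$
\mathcal H=\tfrac12(p_x^2-p_y^2)\,G(\varrho)+U+M=0. \tag{2.2}
$$

Define $b=\varrho\,G_{,\varrho}/G$. Our assumption on the deformation is the following.

**(G)** The function $G$ is positive and $C^2$ on $(0,\infty)$, and $b>-\frac12$. As $\varrho\to\infty$, we have $b\to m\in(0,\infty)$ and $\varrho\,b_{,\varrho}\to0$.

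There are two main examples.

* The Hamiltonian of Ref. [9] has the correction $\frac\alpha4(p_x^4-p_y^4)$ with $\alpha>0$. This is $G=1+\alpha\varrho/2$, so $m=1$.
* The untruncated deformation of Refs. [7,9] is $\sqrt G=1-\beta u+cu^2$, with $u=\gamma\sqrt\varrho$, $c=\frac23(\beta^2+2\epsilon)>0$ and $\epsilon\ge0$. Here $m=2$. The condition $b>-\frac12$ reads $1-3\beta u+5cu^2>0$, and it holds because $9\beta^2<20c$.

It is convenient to use the null variables

$$
X=y+x,\qquad Y=y-x,\qquad P=p_x-p_y,\qquad Q=-p_x-p_y .
$$

Then $\varrho=(P^2+Q^2)/2$, and the constraint is $T=U+M$ with $T=\frac12PQG$. Hamilton's equations become

$$
\dot X=2T_{,Q},\qquad \dot Y=2T_{,P},\qquad \dot P=2U_{,Y},\qquad \dot Q=2U_{,X}. \tag{2.3}
$$

The constraint forces $PQ>0$. We take $P,Q>0$; the other branch is its time reverse. Define

$$
\psi=\tfrac12\ln\frac PQ,\qquad \delta=\theta-\psi,\qquad z=\tanh\delta,\qquad \sigma=\tanh2\psi,\qquad \Omega=\frac{U}{U+M},
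$$

and $A=1+b(1-\sigma)$, $B=1+b(1+\sigma)$. By (G), both $A$ and $B$ are positive.

We have $QT_{,Q}=AT$, $PT_{,P}=BT$, $XU_{,X}=(1-\frac\nu2)U$ and $YU_{,Y}=(1+\frac\nu2)U$. Also $QX=r\sqrt{PQ}\,e^{\delta}$ and $PY=r\sqrt{PQ}\,e^{-\delta}$. Introduce a new time $\tau$, with a prime for $d/d\tau$, by

$$
\frac{d\tau}{dt}=\chi\equiv\frac{2T\cosh\delta}{r\sqrt{PQ}} . \tag{2.4}
$$

Equations (2.3) then read

$$
\begin{aligned}
(\ln X)'&=A(1-z), &\qquad (\ln P)'&=\Omega(1+\tfrac\nu2)(1+z),\\
(\ln Y)'&=B(1+z), &\qquad (\ln Q)'&=\Omega(1-\tfrac\nu2)(1-z).
\end{aligned} \tag{2.5}
$$

Since $r^2=XY$ and $e^{2\theta}=X/Y$, we obtain $(\ln r)'=h$ and $\theta'=f$, where

$$
\begin{aligned}
h&=\tfrac12[A(1-z)+B(1+z)]=1+b+bz\sigma,\\
f&=\tfrac12[A(1-z)-B(1+z)]=-(1+b)z-b\sigma .
\end{aligned} \tag{2.6}
$$

Thus $H=\frac23\chi h>0$. This is the expanding branch, and it has no bounce or recollapse.

From $\mu\dot\phi=\chi f$ and $h^2-f^2=AB(1-z^2)$ we get the exact Friedmann equation

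$$
3H^2=\tfrac12\dot\phi^2+GAB\left(V+\frac M{a^3}\right). \tag{2.7}
$$

For the Hamiltonian of Ref. [9], $GAB=1+\frac32\alpha\varrho+O(\alpha^2)$. The Friedmann equation of that paper (arXiv version) amounts to the factor $1-\frac12\alpha\varrho$ instead. The difference arises because it identifies momenta with undeformed velocities, whereas $\dot x=p_x+\alpha p_x^3$. We therefore start from its Hamiltonian and do not use its reduced equations.

## III. Dynamical system analysis

### A. Autonomous equations

Equations (2.5) give

$$
\theta'=f,\qquad \psi'=\Omega\left(z+\tfrac\nu2\right),\qquad \delta'=f-\Omega\left(z+\tfrac\nu2\right), \tag{3.1}
$$

$$
(\ln U)'=2h-\nu f,\qquad \Omega'=\Omega(1-\Omega)(2h-\nu f), \tag{3.2}
$$

$$
(\ln\varrho)'=2\Omega\left(1+\tfrac{\nu z}2\right)+2\sigma\psi' . \tag{3.3}
$$

These close in the variables $(\theta,\psi,\varrho,\Omega)$. Without dust, $\Omega\equiv1$.

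The effective equation of state is $w=-1-2\dot H/(3H^2)=-1-(\ln H)'/h$. We differentiate $H=\frac23\chi h$, using $(\ln T)'=\Omega(\ln U)'$ and $(\ln\sqrt{PQ})'=\Omega(1+\nu z/2)$. This gives the Raychaudhuri equation in the form

$$
hw=\Omega\left(1+\tfrac{\nu z}{2}+\nu f-2h\right)-z\delta'-\frac{h'}h . \tag{3.4}
$$

### B. Fixed point analysis

Three values of the slope will matter:

$$
n_1=\frac{2m}{1+m},\qquad n_c=\frac{2\left(m+\sqrt{5m^2+2m}\right)}{1+2m},\qquad n_d=2\sqrt{\frac{2+3m}{1+m}} . \tag{3.5}
$$

We find four types of asymptotic state. The first three lie at $\varrho=\infty$, where $b=m$.

**Frozen field, F.** Take $\theta$ finite and $\Omega=1$. Then $\theta'=\psi'=0$ means

$$
z=-\nu/2,\qquad \sigma=\nu/n_1 . \tag{3.6}
$$

Such a point requires $\nu<n_1$. There $h=(1+m)(1-z^2)$ and $1+\nu z/2=1-z^2$.

**Scalar scaling, S.** Take $\theta=\infty$, $\sigma=1$, $\nu=n<4$ and $\Omega=1$. Then $\delta'=0$ gives

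$$
z_s=-\frac{2m+n}{2(2+m)},\qquad f=\frac{(1+m)(n-n_1)}{2(2+m)},\qquad h=\frac{4+6m-mn}{2(2+m)} . \tag{3.7}
$$

**Scaling with dust, D.** For $b=m$, $\sigma=1$ and $\nu=n$, the equations reduce to

$$
\delta'=g(z,\Omega)\equiv-(1+m)z-m-\Omega\left(z+\tfrac n2\right),\qquad (\ln U)'=k(z-z_d), \tag{3.8}
$$

where $k=2m+(1+m)n$ and $z_d=-(2+2m+mn)/k$. Substitution gives

$$
g(z_d,\Omega)=\frac{4(1+2m)-\Omega(1+m)(n^2-4)}{2k}. \tag{3.9}
$$

For $n<n_d$ this is positive for all $\Omega\in[0,1]$. For $n\ge n_d$ it vanishes at

$$
\Omega_d=\frac{4(1+2m)}{(1+m)(n^2-4)}\in(0,1].
$$

At this fixed point, $h=nf/2=n(1+2m)/k$ and $1+nz_d/2=-m(n^2-4)/(2k)$.

**Kinetic state, K.** Take $\theta=\infty$, $\sigma=1$, $z=-1$ and $M=0$. Then $f=h=1$ and $\delta'=2-n/2$, for any value of $b$.

Inserting these values in Eq. (3.4), with $h'=0$, gives Table I.

**Table I.** Asymptotic states and their equations of state.

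| State | Field | $w$ |
|---|---|---|
| F | finite | $w_F=-1-\dfrac{m}{1+m}$ |
| S | $\phi\to\infty$ | $w_S=-1+\dfrac{(1+2m)n^2-4mn-8m}{2(4+6m-mn)}$ |
| D | $\phi\to\infty$ | $w_D=-\dfrac{2m}{(1+m)\,n}$ |
| K | $\phi\to\infty$ | $w_K=1$ |

The value $w_S$ equals $w_F$ at $n=n_1$, equals $w_D>-1$ at $n=n_d$, and equals $1$ at $n=4$. The only positive zero of $1+w_S$ is $n_c$. Hence $n_1<n_c<n_d<4$.

### C. Global late-time behaviour

**Theorem 1.** *Assume* (V) *and* (G). *Along every expanding solution, $a\to\infty$ and $w$ tends to a limit $w_\infty$.*

1. *If $n\le n_1$, then $w_\infty=w_F$. If $n<n_1$, the field is also bounded.*
2. *If $n>n_1$, either the field is bounded and $w_\infty=w_F$, or $\phi\to\infty$. In the second case the solution tends to*
   * S *if $M=0$ and $n<4$, or if $M>0$ and $n<n_d$;*
   * K *if $M=0$ and $n\ge4$;*
   * D *if $M>0$ and $n\ge n_d$,*

   *and $w_\infty$ is given by Table I. The second case occurs for a nonempty open set of initial data, and for all data if $\nu\ge n_1$ everywhere.*
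3. *We have $\varrho\to\infty$, except possibly on solutions tending to* K.

*Proof.* Throughout, $c$ and $C$ are positive constants that may depend on the solution.

**Step 1: global existence in $\tau$.** Since $\nu\ge0$, $P$ increases, so $\varrho\ge P(0)^2/2$. On this range $b$ and $\varrho b_{,\varrho}$ are bounded and $\inf b>-\frac12$. Hence there are positive constants with $c_0\le A,B,h\le C_0$ and $|f|\le C_0$.

By Eq. (2.6) we can choose $d>|\delta(0)|$ such that

$$
f\ge c_0/2\quad\text{for }\delta\le-d,\qquad f\le-c_0/2\quad\text{for }\delta\ge d. \tag{3.10}
$$

Then $\delta'<0$ for $\delta\ge d$, so $\delta\le d$ at all later times.

Suppose there is a wall at $\theta_-=\mu\phi_-$. Choose $\theta_1<\theta(0)$ with $\nu\ge4$ on the strip $\theta_-<\theta\le\theta_1$. Because $a$ increases, $\Omega$ has a lower bound $\Omega_1>0$ in this strip. So there

$$
\psi'\ge\frac{\Omega_1\nu}4>0,\qquad (\ln V)'=-\nu f\le\frac{4C_0}{\Omega_1}\psi' .
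$$

We always have $\psi\ge\theta_--d$. Once $\psi\ge\theta_1+d$, Eq. (3.10) shows that $V$ decreases for the rest of the visit to the strip. During any visit, $\ln V$ therefore rises by at most $4C_0(\theta_1-\theta_-+2d)/\Omega_1$. Thus $\theta$ stays uniformly away from the wall.

The right-hand sides of Eqs. (2.5) are now bounded on finite $\tau$ intervals, so the solution exists for all $\tau\ge0$. Since $h\ge c_0$, we have $a\to\infty$. The range $\tau\ge0$ therefore covers the whole future of the solution.

**Step 2: bounded $P$ leads to K.** Suppose $P$ is bounded.

If $M>0$, then $PQG\ge2M$, which keeps $Q$ away from zero. So $\psi$ is bounded above, and so is $\theta\le\psi+d$. It follows that $U\to\infty$ and $\Omega\to1$.

Thus $\Omega\to1$ whether or not there is dust. The equation for $P$ gives $\int^\infty(1+z)\,d\tau<\infty$. Then $Y$ is bounded and $\theta=\ln(r/Y)\to\infty$. For $M>0$ this is a contradiction, so $M=0$.

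Since $z'$ is bounded, the convergence of the integral gives $z\to-1$. Then $\delta\to-\infty$, $\sigma\to1$ and $\delta'\to2-n/2$. This requires $n\ge4$, and the solution tends to K.

In Steps 3–6 we may therefore assume $P\to\infty$. Then $\varrho\to\infty$ and $b\to m$, and we shift $\tau$ so that $b>0$.

**Step 3: lower bounds.** The function $\min(\theta,\psi)$ cannot decrease while it is below $-d$. There are three cases:

* If $\psi\le\theta$, then $z\ge0$ and $\psi'\ge0$.
* If $\theta\le\psi\le0$, then $z,\sigma\le0$ and $\theta'\ge0$.
* If $\theta<-d$ and $\psi>0$, then $\theta'>0$ by Eq. (3.10).

Together with Step 1, this confines $\theta$ to a closed half-line inside the domain of $V$. In particular, $\nu$ is bounded along the solution.

Next we show that *$\delta$ is bounded if $n<4$ or if $\theta$ is bounded.* As $\delta\to-\infty$ with $\theta$ bounded below, we have uniformly

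$$
\delta'=1-\Omega\left(\tfrac\nu2-1\right)+o(1).
$$

If $n<4$, there are therefore $d_1\ge d$ and $\theta_2$ such that $\delta'>0$ when $\delta\le-d_1$ and $\theta\ge\theta_2$. If $\theta$ is bounded, the same holds vacuously with $\theta_2>\sup\theta$.

On any interval where $\delta\le-d_1$, we have $\theta'\ge c_0/2$. The time spent there with $\theta<\theta_2$ is thus uniformly bounded. Since $\delta'$ is bounded, $\delta$ is bounded below.

**Step 4: $\Omega\to1$ if $\theta$ is bounded or $n<n_d$.** It suffices to show $U\to\infty$. This is immediate for bounded $\theta$, so let $n<n_d$.

The function $g$ decreases in $z$. By Eq. (3.9), we can choose $z_0\in(z_d,0)$ with $g(z_0,\Omega)>0$ for all $\Omega\in[0,1]$. Since $\delta$ is bounded, Eqs. (3.8) hold with arbitrarily small errors when $\theta$ and $\tau$ are large. So for some $\theta_3$, at late times and while $\theta\ge\theta_3$,

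$$
\delta'\ge c\quad\text{if }z\le z_0,\qquad (\ln U)'\ge c\quad\text{if }z\ge z_0 .
$$

During each stay in $\theta\ge\theta_3$, the inequality $z\ge z_0$ is reached within a uniformly bounded time and then persists. So $\ln U$ loses at most a fixed amount and afterwards grows at least linearly. Outside these stays, $U\ge ca^3$. Hence $U\to\infty$.

**Step 5: $n>n_1$ and $\theta$ unbounded.** Choose $z_1$ with $\max(-1,-n/2)<z_1<-m/(1+m)$, and set

$$
\xi=\min(\theta,\ \psi+\operatorname{artanh}z_1).
$$

Suppose $\xi$ and $P$ are large, so that $\nu>-2z_1>n_1$ and $b$ is close to $m$.

* If $z\le z_1$, then $\xi=\theta$ and $\theta'\ge-(1+b)z_1-b>0$.
* If $z\ge z_1$, then $\xi=\psi+\operatorname{artanh}z_1$ and $\psi'\ge\Omega(z_1+\nu/2)>0$.

The region of large $\xi$ and $P$ is therefore forward invariant, and $\xi$ is nondecreasing in it. Since $\delta\le d$, we have $\xi\ge\theta-C$. So unbounded $\theta$ implies $\theta,\psi\to\infty$, and Eqs. (3.8) hold up to $o(1)$.

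If $M=0$ or $n<n_d$, then $\Omega\to1$ and

$$
\delta'=-(2+m)z-m-\tfrac n2+o(1).
$$

This gives $z\to z_s$ for $n<4$ and $z\to-1$ for $n\ge4$.

Now let $M>0$ and $n\ge n_d$. Then $n>2$, so $|z_d|<1$ and $z+n/2\ge n/2-1>0$. With $\zeta=z-z_d$ and $\eta=\Omega-\Omega_d$,

$$
\delta'=-(1+m+\Omega_d)\zeta-\left(z+\tfrac n2\right)\eta+o(1),\qquad \eta'=\Omega(1-\Omega)\,[k\zeta+o(1)].
$$

Consider

$$
L_0=k\int_{z_d}^{z}\frac{(u-z_d)\,du}{(u+n/2)(1-u^2)}+\int_{\Omega_d}^{\Omega}\frac{(u-\Omega_d)\,du}{u(1-u)} .
$$

This is finite also when $\Omega_d=1$. It satisfies $L_0\ge c(\zeta^2+\eta^2)$, and it tends to zero as $(\zeta,\eta)\to0$. The cross terms cancel in its derivative, which leaves $L_0'\le-c\zeta^2+o(1)$.

Using $z'=(1-z^2)\delta'$ and $1-z^2\ge1-z_d^2-2|\zeta|$, we also find

$$
(\zeta\eta)'\le-c\eta^2+C\zeta^2+o(1).
$$

For small $\varepsilon>0$, the function $L=L_0+\varepsilon\zeta\eta$ thus obeys

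$$
L\ge c(\zeta^2+\eta^2),\qquad L'\le-c(\zeta^2+\eta^2)+o(1).
$$

While $L$ exceeds any fixed positive level, $\zeta^2+\eta^2$ is bounded away from zero, so at late times $L$ decreases at a definite rate. Hence $L\to0$ and the solution tends to D.

**Step 6: $n\le n_1$, or $\theta$ bounded.** Here $|\delta|\le d_2$ for some $d_2$, and $\Omega\to1$. We use a Bendixson–Dulac argument for the limiting planar flow. The underlying ideas come from work on asymptotically autonomous systems [13] and planar chain recurrence [14]. We give the argument in full, because the fixed points need not be isolated.

Put $s=e^{-\kappa\theta}$ with $\kappa>0$. The curve $\mathbf u=(s,\delta)$ stays in a rectangle $R=[0,s_0]\times[-d_2,d_2]$ and satisfies

$$
\mathbf u'=\mathbf v(\mathbf u)+o(1),\qquad \mathbf v=\left(-\kappa sf,\ f-z-\tfrac\nu2\right)\Big|_{b=m}.
$$

Extend $\mathbf v$ to $s\le0$ by setting $\sigma=1$ and $\nu=n$. It is continuous, and it is $C^1$ both off the line $s=0$ and along that line. Since $|s'|\le C|s|$, no orbit reaches or leaves the line in finite time. So $\mathbf v$ has unique orbits.

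For $s>0$ the derivatives of $\sigma=\tanh2(\theta-\delta)$ cancel in the divergence, and

$$
\operatorname{div}\mathbf v=-(2+m)(1-z^2)-\kappa f .
$$

For small $\kappa$ this is at most $-c$ in $R$. Hence every measurable invariant subset of $R$ has zero area.

Let $\mathcal W$ be the set of limit points of $\mathbf u$. It is compact and connected. It is invariant under $\mathbf v$, because time translates of $\mathbf u$ subconverge to orbits of $\mathbf v$ by the Arzelà–Ascoli theorem. So $\mathcal W$ has zero area. Its complement in the plane is connected, since a bounded component would be an open invariant subset of $R$.

Suppose $q\in\mathcal W$ has $s>0$ and $\mathbf v(q)\ne0$. Take a short segment $\Sigma$ through $q$, transverse to $\mathbf v$. The set $\mathcal W\cap\Sigma$ contains no interval, for an interval would sweep out positive area. We may therefore choose the endpoints of $\Sigma$ outside $\mathcal W$, and join them by a polygonal path $\Gamma$ that avoids $\mathcal W$.

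At late times $\mathbf u$ does not meet $\Gamma$. It crosses $\Sigma$ infinitely often, always in the same direction. The winding number of the closed polygon $\Sigma\cup\Gamma$ about the point $\mathbf u(\tau)$ is then unbounded, which is impossible for a fixed polygon.

So all points of $\mathcal W$ with $s>0$ are of type F. The line $s=0$ can be approached only in the case $n\le n_1$, and the only bounded complete orbit on it is S. We draw three conclusions.

* If $\theta$ is bounded, $\mathcal W$ consists of F points. Thus $\nu<n_1$ at arbitrarily late times.
* If $n<n_1$, F points cannot accumulate at S, since that would force $\nu=n_1\sigma\to n_1$. So $\mathcal W$ either equals $\{\mathrm S\}$ or avoids S. The first option would mean $\theta\to\infty$ with $\theta'<0$, by Eq. (3.7). Hence $\theta$ is bounded.
* If $n=n_1$, then $\mathcal W$ may contain S, but there $w_S=w_F$.

The first conclusion excludes bounded $\theta$ when $\nu\ge n_1$ everywhere. For $n>n_1$ it also excludes bounded $\theta$ for data in the invariant region of Step 5. That region contains a nonempty open set of data: one may choose $\theta$, $\psi$ and a large $P$ freely, and solve the constraint for $r$.

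**Step 7: convergence of $w$.** It remains to check that $h'\to0$ in Eq. (3.4). We have

$$
h'=\varrho b_{,\varrho}\,(\ln\varrho)'\,(1+z\sigma)+b\left[\sigma(1-z^2)\delta'+2z(1-\sigma^2)\psi'\right],
$$

and $(\ln\varrho)'$ is bounded. The bracket vanishes at all four types of state. The first term tends to zero by (G) at F, S and D, and because $1+z\sigma\to0$ at K. So $w$ converges to the value in Table I. ∎

**Corollary.** *If $n<n_c$, every expanding solution ends in a Big Rip at a finite time $t_s$, with*

$$
H\sim\frac{2}{3|1+w_\infty|\,(t_s-t)} .
$$

*If $n>n_c$, the solutions with $\phi\to\infty$ exist for all $t$, with $H\sim2/[3(1+w_\infty)t]$. The threshold $n_c$ is therefore sharp for every deformation in the class, with or without dust.*

*Proof.* We have $d(1/H)/dt\to\frac32(1+w_\infty)$. If $n<n_c$, this limit is negative. Since $1/H>0$, the range of $t$ is bounded, and $a\to\infty$ forces $1/H\to0$. If $n>n_c$ and $\phi\to\infty$, the limit is positive. Then $H$ is bounded, and $a\to\infty$ forces $t\to\infty$. Integration gives both formulas. ∎

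As a check, take $G=1+\alpha\varrho/2$, constant $V$ and $M=0$. With $\omega^2=3V/4$ and $u=\omega(t_s-t)$, Eqs. (2.2) and (2.3) have the exact solution

$$
x=p_x=0,\qquad p_y=-\frac{\sqrt{2/\alpha}}{\sinh u},\qquad y=\frac{\sqrt{2/\alpha}}{\omega}\,\frac{\cosh u}{\sinh^2u}.
$$

It starts as de Sitter space and ends with $a\propto(t_s-t)^{-4/3}$, in agreement with $w_F=-3/2$.

### D. The potential $V=V_0\sinh^{-n}(\mu\phi)$

Let $n>0$ and $\phi>0$. The slope is $\nu=n\coth\theta>n$. In particular, $\lambda=-V_{,\phi}/V$ always exceeds $n\mu$, so the points with $\lambda=0$ tabulated in Ref. [9] cannot be approached.

**Theorem 2.** *For this potential, all expanding solutions with given $n$, $G$ and $M$ tend to the same state. For $n<n_1$ it is a unique point* F. *For $n\ge n_1$ it is* S, K *or* D, *in the ranges of Theorem 1. For either example of Sec. II B, at $n=n_c$ we have $t\to\infty$ and $H$ tends to a positive constant.*

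*Proof.* For $n\ge n_1$ there are no F points. The claim then follows from Theorem 1, and from Step 6 when $n=n_1$.

For $n<n_1$, Eq. (3.6) and $\theta=\psi+\delta$ give

$$
\operatorname{artanh}\frac n\nu=\Theta(\nu)\equiv\frac12\operatorname{artanh}\frac\nu{n_1}-\operatorname{artanh}\frac\nu2,\qquad n<\nu<n_1 . \tag{3.11}
$$

The derivative of $\Theta$ has the sign of

$$
J=(1-z^2)-n_1(1-\sigma^2)=1-n_1+\nu^2\left(\frac1{n_1}-\frac14\right),
$$

which increases with $\nu$. Since $\Theta(0)=0$, the function $\Theta$ increases from any point where it is positive, and it diverges at $n_1$. The left side of Eq. (3.11) is positive and decreases from $+\infty$. So there is exactly one root, and $J>0$ there. By Step 6, every solution converges to it.

At $n=n_c$, the quantities $\theta$, $\psi$, $\ln\varrho$ and $\ln U$ grow linearly in $\tau$, because $n_1<n_c<n_d$. So $\nu-n$, $1-\sigma$, $b-m$ and $1-\Omega$ decay exponentially. Then $\delta'=-(2+m)(z-z_s)+O(e^{-c\tau})$, and $z-z_s$ also decays exponentially. The rate $(\ln\chi)'$ is a smooth function of these five quantities, and it vanishes at S because $w_S=-1$. Hence $\chi$ and $H$ have finite positive limits, and $t\to\infty$. ∎

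For the Hamiltonian of Ref. [9], $m=1$, so that

$$
n_1=1,\qquad n_c=\tfrac23(1+\sqrt7)\approx2.43,\qquad n_d=\sqrt{10}.
$$

At F, Eq. (3.6) gives $\tanh\theta=\tanh^3\psi$ and $2v^2=n(1+v)$, where $v=\tanh^2\psi$. The field therefore freezes at

$$
\tanh(\mu\phi_*)=\left(\frac{n+\sqrt{n^2+8n}}4\right)^{3/2},
$$

whatever the values of $\alpha$, $V_0$ and $M$. Table II gives the full result.

**Table II.** Global attractors for $G=1+\alpha\varrho/2$ and $V=V_0\sinh^{-n}(\mu\phi)$.

| Range | Attractor | $w_\infty$ | Future |
|---|---|---|---|
| $0<n<1$ | F | $-3/2$ | Big Rip |
| $1\le n<n_c$ | S | $\dfrac{3n^2-2n-28}{20-2n}$ | Big Rip |
| $n=n_c$ | S | $-1$ | de Sitter |
| $n_c<n<4$ if $M=0$; $n_c<n<\sqrt{10}$ if $M>0$ | S | $\dfrac{3n^2-2n-28}{20-2n}$ | power law |
| $n\ge4$, $M=0$ | K | $1$ | power law |
| $n\ge\sqrt{10}$, $M>0$ | D | $-1/n$ | power law |

We can now compare with linear stability theory. For $M=0$ the system closes in $(\theta,\psi,b)$, with $b'=b(1-b)(\ln\varrho)'$. The plane $b=0$ is general relativity, and $b=1$ is infinite momentum.

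At F, the eigenvalue in the $b$ direction is $-2(1-z^2)$. The $(\theta,\psi)$ block has trace $-3(1-z^2)$ and determinant $2(1-z^2)(1-\sigma^2)-J\nu_{,\theta}>0$. So F is a hyperbolic sink.

At $\theta=\infty$ we use the variables $(e^{-2\theta},\delta,b)$, in which the eigenvalues are the diagonal entries of the Jacobian. They are listed in Table III.

**Table III.** Scaling points for $M=0$ and $n<4$, with eigenvalues in the time $\tau$.

| Point | $b$ | $z$ | $E_1$ | $E_2$ | $E_3$ | Stability |
|---|---|---|---|---|---|---|
| Undeformed | $0$ | $-\frac n4$ | $-\frac n2$ | $-\frac{16-n^2}8$ | $\frac{(2+n)(4-n)}4$ | saddle |
| S | $1$ | $-\frac{2+n}6$ | $-\frac{2(n-1)}3$ | $-\frac{(4-n)(8+n)}{12}$ | $-\frac{(2+n)(4-n)}6$ | sink for $n>1$ |

The undeformed point is the usual attractor with $w=n^2/8-1$ [10]. The GUP does destabilize it, in line with Ref. [9], but a stable state takes its place.

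Since $w_\infty$ does not depend on $\alpha>0$, the limits $\alpha\to0$ and $a\to\infty$ do not commute. For example, when $4/\sqrt3<n<n_c$, the undeformed attractor decelerates, yet every $\alpha>0$ produces a Big Rip.

## IV. Conclusion

We have classified the future of all expanding solutions of GUP-distorted quintessence under assumptions (V) and (G). The field either freezes at late times with $w=-1-m/(1+m)$, or runs away towards one of three explicit scaling states. The Big Rip threshold $n_c$ is sharp, and dust does not move it. Dust changes the limit only for steep potentials, where the scaling solution has $w=-2m/[(1+m)n]$ in place of the general relativistic value $0$.

These are statements about the effective Hamiltonian (2.2). Except possibly in the kinetic case, every solution leaves the regime in which the correction is small, so a perturbative treatment cannot describe the far future. The Big Rip is not caused by truncating the deformation, since the untruncated model has $m=2$ and the larger threshold $n_c=4(1+\sqrt6)/5$. Rescaling the fiducial cell does not remove it either, because this leaves $m$ unchanged.

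Our results do not cover negative $\alpha$, deformations with a maximal momentum, or volume-dependent parameters of the kind used in Ref. [6]. For a general potential with $n=n_c$, we have shown that runaway solutions have $w\to-1$, but not whether they last for infinite time. Extending the analysis to these cases, and to anisotropic backgrounds, is a natural next step.

## References

1. A. Kempf, G. Mangano and R. B. Mann, Phys. Rev. D **52**, 1108 (1995).
2. B. Vakili, *Cosmology with minimal length uncertainty relations*, arXiv:0811.3481.
3. H. R. Sepangi, B. Shakerin and B. Vakili, *Deformed phase space in a two dimensional minisuperspace model*, arXiv:0901.3829.
4. A. Paliathanasis, S. Pan and S. Pramanik, *Scalar field cosmology modified by the Generalized Uncertainty Principle*, arXiv:1508.06543.
5. A. Giacomini, G. Leon, A. Paliathanasis and S. Pan, *Dynamics of Quintessence in Generalized Uncertainty Principle*, arXiv:2008.01395.
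6. S. Rastgoo and W. Yupanqui, *Effective Improved-GUP Cosmology: Emergent FLRW Universe without a Bounce*, arXiv:2604.06449.
7. O. López-Aguayo, J. C. López-Domínguez and M. Sabido, *On the Generalized Uncertainty Principle and Cosmology*, arXiv:2307.04667.
8. G. Bhandari, S. D. Pathak, M. Sharma and A. Wang, *Quantum deformed phantom dynamics in light of the generalized uncertainty principle*, arXiv:2404.09049.
9. G. Bhandari, S. D. Pathak, M. Sharma and A. Wang, *Generalized uncertainty principle distorted quintessence dynamics*, arXiv:2405.08680.
10. E. J. Copeland, A. R. Liddle and D. Wands, Phys. Rev. D **57**, 4686 (1998).
11. A. Alho and C. Uggla, *Scalar field deformations of Lambda-CDM cosmology*, arXiv:1505.06903.
12. R. R. Caldwell, M. Kamionkowski and N. N. Weinberg, Phys. Rev. Lett. **91**, 071301 (2003).
13. K. Mischaikow, H. Smith and H. R. Thieme, Trans. Amer. Math. Soc. **347**, 1669 (1995).
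14. M. W. Hirsch and C. C. Pugh, *Cohomology of chain recurrent sets*, Ergodic Theory Dynam. Systems **8\***, 73 (1988).
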